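\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,braket,bbm,fullpage,enumitem,booktabs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\setlist[enumerate,1]{label=(\roman*)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Htr}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\bigo}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathbbm 1}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title{Unconditional and near-optimal entanglement renormalization\\ for the Dirac field in 1+1 dimensions}
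\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Witteveen, Scholz, Swingle and Walter showed that quantum circuits built from wavelets approximate the correlation functions of the massless Dirac field.
Their bound depends on the phase error of a pair of wavelets and on the size of its scaling functions, neither of which they could control analytically.
We remove both hypotheses and determine the optimal rate of convergence in the number of layers.
From Chebyshev polynomials we construct circuits of depth $N+1$ per layer whose error is $\bigo(3.648^{-N})$, uniformly over all length scales.
No pair of filters of the same length has a phase error whose decay exponent is $1.37$ times as large.
For differentiable smearing functions, the error due to using $\cL$ layers improves from $2^{-\cL/3}$ to $2^{-2\cL/3}$, and to $4^{-\cL}$ in a bounded region or on the circle.
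We obtain the corresponding exponents for every order of smoothness and show that they are optimal, even if non-Gaussian gates are allowed.
For Gaussian circuits, a depth per layer of order $\log(1/\delta)$ is necessary and sufficient to reach accuracy~$\delta$.
\end{abstract}

\tableofcontents

%=============================================================================
\section{Introduction}
%=============================================================================
The vacuum of a conformal field theory is entangled at every length scale.
The multiscale entanglement renormalization ansatz (MERA)~\cite{vidal} builds such a state one scale at a time, with one layer of a quantum circuit for each factor of two.
Its cost is therefore described by two numbers: how many layers there are, and how deep each layer is.
In this work we ask how large these numbers must be to reproduce the correlation functions of a continuum theory to a given accuracy.
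We answer this for the free massless Dirac field in 1+1 dimensions, with explicit circuits and with lower bounds.

\subsection{Prior work}
Evenbly and White~\cite{ew16} found that wavelet transforms give MERA circuits for critical free fermions.
Haegeman et al.~\cite{haegeman} proved error bounds on the lattice in terms of \emph{approximate Hilbert pairs}, which are pairs of wavelet filters that differ by a half-sample delay up to an error~$\eps$.
Our starting point is the continuum result of Witteveen, Scholz, Swingle and Walter~\cite[Theorem~4.5]{wssw}.
Given filters of length~$M$ with uniformly bounded scaling functions, they show that a circuit with $\cL$ layers computes smeared correlation functions on the line with error
\begin{equation}\label{eq:old}
  \bigo\bigl(M^2 2^{-\cL/3}\bigr)+\bigo\bigl(\eps\log\tfrac M\eps\bigr).
\end{equation}
For the decay of $\eps$ with $M$, and for the bound on the scaling functions, they rely on numerical evidence about the filters of Selesnick~\cite{sel02}.
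Achard et al.~\cite{achard} obtained a closed form and pointwise bounds for the phase of these filters.
They also proved that such filters exist if extra length is allowed, and left open whether they always exist at the minimal length.
Numerical studies of other Gaussian MERA circuits include~\cite{fishman,wongpotter}.

Recently, Cirac and Trivedi~\cite{ciractrivedi} showed that one wavelet step for the hopping chain on a ring is approximated by a Gaussian matrix product unitary whose bond dimension is polynomial in the size of the ring and the inverse error.
This amounts to exponential convergence in the number of modes per bond, so we claim no priority for exponential convergence as such on the lattice.
Our concern is the field theory, where the estimates must hold on the infinite line and across infinitely many scales, and the question of which rates are optimal.
We make no comparison with the constants in~\cite{ciractrivedi}, but Theorem~\ref{thm:eps lower} limits how much any pair of finite filters can improve on ours.

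Several of our tools are borrowed.
The filters follow Selesnick's common-factor method, of which other variants exist~\cite{tay}, and our parametrization generalizes the closed form in~\cite{achard}.
Orthonormal filters with prescribed zeros in the left half-plane go back to Micchelli~\cite{micchelli}.
The layer-by-layer comparison of two wavelet transforms comes from~\cite{haegeman,wssw}.
Our lower bound for Gaussian circuits is a rank argument in the spirit of the one of Franco-Rubio and Cirac for Gaussian matrix product states~\cite{francorubio}.

\subsection{Summary of results}
We use the circuit architecture of~\cite{wssw} with a new family of filters of length $M=2N$, which we call \emph{Chebyshev pairs}.
Their accuracy is governed by the number
\begin{equation}\label{eq:rho}
  \rho:=\Bigl(1+\sqrt{2\sqrt2-2}\Bigr)^2=3.6487\ldots
\end{equation}
If all operators lie in a known interval, we may also place a \emph{cap} on top of the circuit.
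This is one additional circuit of depth at most $8N$ on $8N$ modes, and its gates do not depend on the operators.
Here is a short form of our main result, Theorem~\ref{thm:main}.

\begin{thm}[Informal]\label{thm:informal}
For every $N\geq3$ there is an explicit circuit layer of depth $N+1$ with the following property.
Consider a correlation function of Dirac fields and normal-ordered quadratic operators whose smearing functions are compactly supported and have $s\geq1$ square-integrable derivatives.
Then $\cL$ identical layers compute it with error
\[
  \bigo\bigl(\rho^{-N}\bigr)+\bigo\bigl(2^{-\frac{2s}{2s+1}\cL}\bigr).
\]
With a cap, or on the circle, the error is $\bigo(\rho^{-N})+\bigo(2^{-2s\cL})$.
The implied constants do not depend on $N$ or $\cL$.
The one in the first term is also independent of the support and smoothness of the operators.
\end{thm}

Table~\ref{tab:compare} compares this with~\eqref{eq:old}.
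In Theorem~\ref{thm:lower} we show that both exponents in $\cL$ are optimal: up to a factor polynomial in the depth of a layer, no circuit of MERA type does better, whatever its gates.
We also show that for Gaussian gates the error cannot decay faster than exponentially in the depth of a layer.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Source of error & Bound in \cite{wssw} & This work & Lower bound\\
\midrule
Depth of a layer & $\eps\log(N/\eps)$, with $\eps$ assumed & $\rho^{-N}$ & $e^{-\bigo(N)}$ (Gaussian gates)\\
Layers, line & $N^2\,2^{-\cL/3}$ & $2^{-2\cL/3}$ & $N^{-2}\,2^{-2\cL/3}$\\
Layers, interval & $N^2\,2^{-\cL/3}$ & $4^{-\cL}$ (with cap) & $N^{-2}\,4^{-\cL}$\\
Layers, circle & $N^2\,2^{-\cL}$ & $4^{-\cL}$ & \\
\bottomrule
\end{tabular}
\caption{Error bounds for smearing functions with one derivative, up to constant factors.}
\label{tab:compare}
\end{table}

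The wavelet results may be of separate interest.
Let $\eps_N$ be the infimum of the phase error over all pairs of scaling filters supported in $\{0,\dots,2N-1\}$.
Theorems~\ref{thm:chebyshev} and~\ref{thm:eps lower} give, for $N\geq2$,
\begin{equation}\label{eq:sandwich}
  \tfrac34\,N^{-1/4}\,(3+2\sqrt2)^{-N}\;\leq\;\eps_N\;\leq\;8\rho^{-N}.
\end{equation}
The ratio of the two exponents is less than $1.37$.
We also prove that Selesnick's filters of minimal length always exist, and we find the exact decay rate of the family tabulated in~\cite{wssw}.
Their error is at least $2^{-N}/(2\sqrt N)$ for every choice of parameters, so Chebyshev pairs are exponentially more accurate.
At length $40$, for instance, the upper bound in~\eqref{eq:sandwich} is below $5\cdot10^{-11}$, while~\cite[Table~2]{wssw} lists $3\cdot10^{-6}$.

Two further ideas lead from the filters to Theorem~\ref{thm:informal}.
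First, the phase error vanishes at zero frequency, so the errors made by different layers do not accumulate.
The circuit with infinitely many layers therefore approximates the vacuum symbol in operator norm.
Second, the symbol of this infinite circuit commutes exactly with the wavelet cut-offs, so the cut-off errors enter correlation functions only at second order.

\subsection{Outlook}
We do not determine the exact exponential rate of $\eps_N$, and we have no reason to think that either side of~\eqref{eq:sandwich} is sharp.
The factor $1.37$ refers to the phase error of wavelet pairs.
For general Gaussian circuits, our lower bound on the depth matches the construction only up to a much larger constant.
It would also be interesting to know whether non-Gaussian gates allow a depth per layer of $o(\log(1/\delta))$, and whether similar filters can be used in the bosonic circuits of~\cite{bosonic}.

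\subsection{Plan of the paper}
Section~\ref{sec:prelim} introduces the correlation functions and proves a stability estimate for them.
Section~\ref{sec:wavelets} constructs and analyzes the wavelets.
The approximation theorem is proved in Section~\ref{sec:approx}.
Section~\ref{sec:circuits} describes the circuits and proves the lower bounds.
The proofs of the wavelet lemmas are collected in Appendix~\ref{sec:appendix}.

\subsection{Notation and conventions}
Inner products are antilinear in the first argument.
For operators, $\norm\cdot$, $\norm\cdot_2$ and $\norm\cdot_1$ are the operator, Hilbert--Schmidt and trace norms.
A vector in $\HH$ is identified with a map $\CC\to\HH$.
We treat the line $\RR$ and the circle $\RR/\ZZ$ together and write $L^2$ in both cases.
Fourier transforms are $\hat f(\omega)=\int f(x)e^{-i\omega x}dx$ for functions and $\hat c(\theta)=\sum_kc[k]e^{-ik\theta}$ for sequences.
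On the circle $\omega\in2\pi\ZZ$, and sequences at scale $j\geq0$ are indexed by $\ZZ/2^j\ZZ$, so that $\theta\in2\pi2^{-j}\ZZ$.
Multiplication by $\mu$ in the Fourier domain is written $m(\mu)$.
Downsampling is $({\downarrow}c)[k]=c[2k]$, with adjoint $\uparrow$.
The distance from $\theta$ to $2\pi\ZZ$ is $[\theta]$, and $T_\nu$ is the Chebyshev polynomial of the first kind.
We abbreviate
\[
  \kappa:=3-2\sqrt2=0.1715\ldots,\qquad \lambda:=1+\sqrt2+\sqrt{2+2\sqrt2}=4.6115\ldots
\]
Then $\rho=\kappa\lambda^2$, $\lambda/\rho>1.26$ and $\rho^{3/2}<7$.

%=============================================================================
\section{Preliminaries}\label{sec:prelim}
%=============================================================================
We describe exact and discretized correlation functions in one framework, so that we can interpolate between them.
For background on second quantization see~\cite{carey}.

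\subsection{Quasi-free correlation functions}\label{subsec:quasifree}
Let $\HH$ be a Hilbert space with a complex conjugation.
A \emph{covariance} is a pair $C=(C_+,C_-)$ of positive semidefinite operators on $\HH$ with $C_++C_-\leq\id$.
On the fermionic Fock space over $\HH\oplus\HH$, with annihilation operators $a_0$ and vacuum $\Omega$, set
\[
  \Psi_C(f):=a_0\bigl(C_+^{1/2}f\oplus0\bigr)+a_0^\dagger\bigl(0\oplus\overline{C_-^{1/2}f}\bigr).
\]
Since $\{\Psi_C(f),\Psi_C^\dagger(f)\}=\braket{f,(C_++C_-)f}$, we have $\norm{\Psi_C(f)}\leq\norm f$.
Vacuum expectations obey Wick's rule, and the nonzero contractions are
\begin{equation}\label{eq:contractions}
  \braket{\Psi_C(v)\Psi_C^\dagger(u)}=\braket{v,C_+u},\qquad
  \braket{\Psi_C^\dagger(u)\Psi_C(v)}=\braket{v,C_-u}.
\end{equation}
For $A=\sum_k\ket{u_k}\bra{v_k}$ of finite rank, the normal-ordered quadratic operator is
$\dG_C(A):=\sum_k\bigl(\Psi_C^\dagger(u_k)\Psi_C(v_k)-\braket{v_k,C_-u_k}\bigr)$.
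If the vector $\Phi$ contains at most $k$ particles, then
\begin{equation}\label{eq:number}
  \norm{\dG_C(A)\Phi}\leq2\sqrt{k+2}\,\norm A_2\norm\Phi.
\end{equation}
To see this, let $c_a$ be the annihilation operators of an orthonormal basis, and let $c^\#$ stand for $c$ or $c^\dagger$.
By Cauchy--Schwarz,
\[
  \Bigl\lVert\sum_{a,b}B_{ab}c^\#_ac_b\Phi\Bigr\rVert\leq\sum_b\Bigl(\sum_a\abs{B_{ab}}^2\Bigr)^{1/2}\norm{c_b\Phi}\leq\sqrt k\,\norm B_2\norm\Phi.
\]
Taking adjoints gives the same bound for pair creation, with $k+2$ in place of $k$.
Now $\dG_C(A)$ is a sum of four such terms, with $\norm B_2=\norm{C_\sigma^{1/2}AC_{\sigma'}^{1/2}}_2$ for $\sigma,\sigma'=\pm$.
The squares of these four norms add up to at most $\norm A_2^2$, which proves~\eqref{eq:number}.
By continuity, $\dG_C(A)$ is then defined on finite-particle vectors for every Hilbert--Schmidt operator~$A$.

Throughout, we fix vectors $f_1,\dots,f_n$ and operators $A_1,\dots,A_m$ with $\norm{f_i}\leq1$ and $\norm{A_i}_2\leq1$.
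As in~\cite{wssw}, we consider
\[
  G_C:=\braket{\Omega,O_1\cdots O_{n+m}\Omega},
\]
where $O_i$ is $\Psi_C(f_i)$ or $\Psi^\dagger_C(f_i)$ for $i\leq n$, and $O_{n+i}=\dG_C(A_i)$.
We write
\[
  \cX:=\{f_1,\dots,f_n,A_1,A_1^\dagger,\dots,A_m,A_m^\dagger\},\qquad c_{n,m}:=(n+m)^2\sqrt{8^m\,m!}\,.
\]
The point of the next lemma is that the difference of covariances is smeared on \emph{both} sides.

\begin{lem}\label{lem:stability}
For any two covariances $C$ and $C'$,
\[
  \abs{G_C-G_{C'}}\leq c_{n,m}\max_{\sigma=\pm}\;\max_{X,Y\in\cX}\norm{Y^\dagger(C_\sigma-C'_\sigma)X}_1.
\]
\end{lem}
\begin{proof}
Both sides are continuous in the $A_i$ for the Hilbert--Schmidt norm, so we may assume that the $A_i$ have finite rank.
The $i$-th factor from the right in $O_1\cdots O_{n+m}\Omega$ acts on at most $2(i-1)$ particles.
Hence~\eqref{eq:number} gives $\abs{G_C}\leq\prod_{i=1}^m\sqrt{8i}=\sqrt{8^mm!}$ for every covariance.
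The same bound holds if some factors are deleted or replaced by single fields smeared with unit vectors.

Covariances form a convex set, so we can differentiate $G$ along $\xi C+(1-\xi)C'$ for $\xi\in[0,1]$.
By Wick's rule, $G$ is a signed sum over pairings in which no quadratic operator is contracted with itself.
The derivative is therefore a sum over ordered pairs $i\neq i'$, in which the contraction of the field $\Psi$ in $O_i$ with the field $\Psi^\dagger$ in $O_{i'}$ is differentiated.
By~\eqref{eq:contractions}, this inserts $C_\sigma-C'_\sigma$, where $\sigma=+$ if $i<i'$ and $\sigma=-$ otherwise.
Up to an overall sign, the sum over the other contractions is the expectation of the remaining operators.

Suppose that $O_i$ and $O_{i'}$ are quadratic, with single-particle operators $A$ and $A'$.
The term for $(i,i')$ is then $\pm\Theta\bigl(A(C_\sigma-C'_\sigma)A'\bigr)$.
Here $\Theta$ is the linear functional that sends $\ket u\bra v$ to the expectation with $O_i$ replaced by $\Psi^\dagger(u)$ and $O_{i'}$ by $\Psi(v)$.
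By the first paragraph and the singular value decomposition, $\abs{\Theta(B)}\leq\sqrt{8^mm!}\,\norm B_1$.
If $O_i=\Psi(f)$, the same holds with $\bra f$ in place of $A$ and with $O_i$ deleted.
If $O_{i'}=\Psi^\dagger(f')$, it holds with $\ket{f'}$ in place of $A'$ and with $O_{i'}$ deleted.
There are at most $(n+m)^2$ terms, and integrating over $\xi$ completes the proof.
\end{proof}

\subsection{The Dirac vacuum and its discretizations}\label{subsec:dirac}
For the massless Dirac field, $\HH=L^2\otimes\CC^2$.
In the conventions of~\cite{wssw}, the vacuum is the quasi-free state whose \emph{symbol}, the projection onto the occupied modes, is
\[
  Q=\frac12\begin{pmatrix}\id&\Htr\\\Htr^\dagger&\id\end{pmatrix},\qquad \Htr=m(-i\sgn\omega).
\]
On the circle we take periodic boundary conditions and $\sgn0=1$.
On the line, the Hilbert transform $\Htr$ has kernel $1/(\pi(x-y))$ away from the diagonal.
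The exact correlation function is $G:=G_{(\id-Q,Q)}$.

A discretization is a contraction $\alpha$ from $\HH$ to the single-particle space of a lattice.
It replaces $f_i$ by $\alpha f_i$ and $A_i$ by $\alpha A_i\alpha^\dagger$.
Suppose that the lattice is in the quasi-free state with symbol $\tilde R$, and that quadratic operators are normal-ordered in this state.
By Wick's rule, the lattice correlation function is then $G_C$ for
\begin{equation}\label{eq:lattice covariance}
  C=\bigl(\alpha^\dagger(\id-\tilde R)\alpha,\;\alpha^\dagger\tilde R\alpha\bigr).
\end{equation}

%=============================================================================
\section{Hilbert pair wavelets}\label{sec:wavelets}
%=============================================================================
After fixing notation, we construct a family of wavelet pairs whose phase error has a closed form.
We then choose its parameters, bound the phase error from both sides, and state the estimates needed for the continuum limit.

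\subsection{Wavelet bases and decompositions}
A \emph{scaling filter} is a sequence $g_s$, here always supported in $\{0,\dots,2N-1\}$, such that
\begin{equation}\label{eq:qmf}
  \abs{\hat g_s(\theta)}^2+\abs{\hat g_s(\theta+\pi)}^2=2,\qquad\hat g_s(0)=\sqrt2.
\end{equation}
Its wavelet filter, scaling function and wavelet are defined by
\[
  \hat g_w(\theta)=e^{-i\theta}\,\overline{\hat g_s(\theta+\pi)},\qquad
  \hat\phi(\omega)=\prod_{k\geq1}\frac{\hat g_s(2^{-k}\omega)}{\sqrt2},\qquad
  \hat\psi(2\omega)=\frac{\hat g_w(\omega)}{\sqrt2}\,\hat\phi(\omega).
\]
Put $\phi_{j,k}(x)=2^{j/2}\phi(2^jx-k)$, define $\psi_{j,k}$ in the same way, and periodize both when working on the circle.
We use the following standard facts~\cite[Chapter~7]{mallat}, which hold whenever $\hat g_s$ has no zero in $[-\frac\pi2,\frac\pi2]$.
The function $\phi$ is supported in $[0,2N-1]$.
For each $j$, the $\phi_{j,k}$ together with the $\psi_{l,k}$ for $l\geq j$ form an orthonormal basis of $L^2$.
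The coefficient maps $(\alpha_jf)[k]=\braket{\phi_{j,k},f}$ and $(\beta_jf)[k]=\braket{\psi_{j,k},f}$ satisfy
\begin{equation}\label{eq:W}
  W\alpha_{j+1}f=\beta_jf\oplus\alpha_jf,\qquad\text{where}\quad Wc:={\downarrow}m(\overline{\hat g_w})c\oplus{\downarrow}m(\overline{\hat g_s})c
\end{equation}
is unitary.
We write $P_j=\alpha_j^\dagger\alpha_j$ for the projection onto the closed span $V_j$ of the $\phi_{j,k}$.
If $\hat f$ is supported in $\abs\omega<2^j\pi$, then for these frequencies
\begin{equation}\label{eq:bandlimited}
  \widehat{\alpha_jf}(2^{-j}\omega)=2^{j/2}\,\overline{\hat\phi(2^{-j}\omega)}\,\hat f(\omega).
\end{equation}

We will use two scaling filters $h_s$ and $g_s$, and label the associated objects by $h$ and $g$.
Define $2\pi$-periodic functions by $\mu_s(\theta)=e^{-i\theta/2}$ on $[-\pi,\pi)$ and $\mu_w(\theta)=-ie^{i\theta/2}$ on $[0,2\pi)$.
For every $\theta$ they satisfy
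\begin{equation}\label{eq:mu}
  \mu_w(\theta)=\overline{\mu_s(\theta+\pi)}=\mu_w(2\theta)\mu_s(\theta).
\end{equation}
The relation $\hat h_s=\mu_s\hat g_s$ would imply $\psi^h=\Htr\psi^g$~\cite{sel01}, but finite filters can only satisfy it approximately.

\begin{dfn}
The \emph{phase error} of a pair of scaling filters is $\Delta:=\overline{\mu_s}\,\hat h_s-\hat g_s$.
We put $\eps:=\sup_\theta\abs{\Delta(\theta)}$, and we let $\eps_*$ be the smallest constant such that $\abs{\Delta(\theta)}\leq\eps_*\abs{\sin\theta}$ for all~$\theta$.
\end{dfn}

\noindent
The number $\eps\leq\eps_*$ is the parameter used in~\cite{wssw}.

\subsection{Common-factor pairs}\label{subsec:construction}
The modulus of our filters will come from the following interpolation problem.
Positivity results of this kind are known~\cite{micchelli}; what we need in addition are the bounds.

\begin{lem}[Half-band polynomial]\label{lem:halfband}
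Let $1=a_1\leq a_2\leq\dots\leq a_N$.
There is a unique polynomial $U$ of degree at most $2N-1$ that is divisible by $\prod_i(x+a_i)$ and satisfies $U(x)+U(-x)=1$.
It increases strictly from $0$ to $1$ on $[-1,1]$, and for $0\leq x\leq1$,
\begin{equation}\label{eq:halfband}
  \frac{1-x}{2N}\prod_{i=1}^N\Bigl(1-\frac{x^2}{a_i^2}\Bigr)\leq U(-x)\leq\frac12\prod_{i=2}^N\Bigl(1-\frac{x^2}{a_i^2}\Bigr).
\end{equation}
If $a_2=1$, then also $U(-x)\leq\frac34(1-x)^2$.
\end{lem}

Fix integers $K,L\geq1$ and \emph{nodes} $t_1,\dots,t_L\in(0,1]$, and put $N=K+L$ and $\nu=2L+1$.
For $\abs\theta\leq\pi$ we use the variables
\[
  z=e^{-i\theta/2},\qquad t=\cos\tfrac\theta2,\qquad x=\cos\theta=2t^2-1.
\]
Consider the polynomials
\[
  a(z)=(1+z)\prod_{i=1}^L(1+2t_iz+z^2),\qquad p(t)=c\,(1+t)\prod_{i=1}^L(t+t_i)^2,
\]
where the normalization $c>0$ is arbitrary.
Then $\abs{a(\pm z)}^2=2^\nu p(\pm t)/c$.
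Since $a$ is palindromic of odd degree, it splits as $a(z)=d(z^2)+z\,d^{\mathrm r}(z^2)$, where $d$ is real of degree $L$ and $d^{\mathrm r}(\zeta)=\zeta^Ld(1/\zeta)$.
On the unit circle $\abs d=\abs{d^{\mathrm r}}$, so the parallelogram law gives
\begin{equation}\label{eq:S}
  4\abs{d(z^2)}^2=2^\nu S(x)/c,\qquad\text{where}\quad S(x):=p(t)+p(-t).
\end{equation}
The function $S$ is a polynomial of degree $L$ in $x$.
For complex $t$ with positive real part we have $\abs{p(t)}>\abs{p(-t)}$, factor by factor, and moreover $p(0)>0$.
So the zeros of $p(t)+p(-t)$ are purely imaginary and nonzero, and the zeros of $S$ lie in $(-\infty,-1)$.
In particular, $S$ is positive and increasing on $[-1,1]$.

Let $U$ be the polynomial of Lemma~\ref{lem:halfband} for which the $-a_i$ are the $N$ zeros of $(1+x)^KS(x)$.
Then $2U(x)/\abs{d(e^{-i\theta})}^2$ is a nonnegative cosine polynomial of degree at most $2N-1-L$.
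By the Fej\'er--Riesz lemma~\cite[Lemma~6.1.3]{daubechies}, it equals $\abs{F(e^{-i\theta})}^2$ for a real polynomial $F$ of the same degree, and we choose the sign so that $F(1)>0$.
Define
\begin{equation}\label{eq:filters}
  \hat h_s(\theta):=F(e^{-i\theta})\,d(e^{-i\theta}),\qquad\hat g_s(\theta):=F(e^{-i\theta})\,d^{\mathrm r}(e^{-i\theta}).
\end{equation}

\begin{prop}\label{prop:pairs}
The sequences $h_s$ and $g_s$ are real scaling filters supported in $\{0,\dots,2N-1\}$.
They generate orthonormal wavelet bases and satisfy $\abs{\hat h_s}^2=\abs{\hat g_s}^2=2U(x)$.
With $Z:=4p(-t)S(-x)/S(0)^2$, their phase error obeys
\begin{align}
  \abs{\Delta(\theta)}^2&\leq 8p(-t)/S(0)&&\text{for }\abs\theta\leq\tfrac\pi2,\label{eq:low}\\
  \frac{1-\abs x}{N}\,(\sin\theta)^{2K}Z\leq\abs{\Delta(\theta)}^2&\leq(\sin\theta)^{2K-2}Z&&\text{for }\tfrac\pi2\leq\abs\theta\leq\pi.\label{eq:high}
\end{align}
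\end{prop}
\begin{proof}
The support and the modulus follow from the construction.
Since $U(x)+U(-x)=1$, $U(1)=1$ and $d(1)>0$, the conditions~\eqref{eq:qmf} hold.
The bases are orthonormal because $U>0$ on $(-1,1]$.
Next, $\hat h_s-z\hat g_s=F(z^2)a(-z)$, so~\eqref{eq:S} gives the exact formula
\[
  \abs{\Delta(\theta)}^2=\frac{8\,U(x)\,p(-t)}{S(x)}.
\]
For $x\geq0$ we use $U\leq1$ and $S(x)\geq S(0)$.
For $x\leq0$ we use~\eqref{eq:halfband} together with
\begin{equation}\label{eq:product}
  \prod_{i=2}^N\Bigl(1-\frac{x^2}{a_i^2}\Bigr)=(1-x^2)^{K-1}\,\frac{S(x)S(-x)}{S(0)^2}.
\end{equation}
This gives both claims.
\end{proof}

\subsection{Decay of the phase error}
Proposition~\ref{prop:pairs} asks for a polynomial $p$ that is small on $[-1,0]$ and grows quickly to the right of this interval.
This suggests the following choice.

\begin{dfn}
The \emph{Chebyshev pair} with parameters $K$ and $L$ is the pair~\eqref{eq:filters} for
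\[
  p(t)=1+T_{2L+1}(1+2t),\qquad\text{that is,}\qquad t_i=\sin^2\frac{(2i-1)\pi}{4L+2}.
\]
\end{dfn}

\noindent
None of our estimates depends on which spectral factor $F$ is used.

\begin{thm}\label{thm:chebyshev}
The Chebyshev pair of length $2N$ satisfies $\eps\leq8\rho^{-N}$ if $K=1$, and $\eps_*\leq70\rho^{-N}$ if $K=2$.
\end{thm}
\begin{proof}
We have $0\leq p(-t)\leq2$ for $t\in[0,1]$, and $p(-1)=0$.
From $T_\nu(\frac12(y+y^{-1}))=\frac12(y^\nu+y^{-\nu})$ we get
\[
  S(1)=1+T_\nu(3)=\tfrac12\kappa^{-\nu}(1+\kappa^\nu)^2,\qquad
  S(0)\geq1+T_\nu(1+\sqrt2)=\tfrac12\lambda^\nu(1+\lambda^{-\nu})^2.
\]
Since $\kappa<1/\lambda$ and $\rho=\kappa\lambda^2$, it follows that
\begin{equation}\label{eq:ratio}
  S(1)/S(0)^2\leq2\rho^{-\nu}.
\end{equation}
Thus $Z\leq16\rho^{-\nu}$, and Proposition~\ref{prop:pairs} gives
\[
  \abs{\Delta(\theta)}^2\leq\begin{cases}16\,p(-t)\,\lambda^{-\nu}&\text{for }\abs\theta\leq\frac\pi2,\\[2pt]16\,(\sin\theta)^{2K-2}\rho^{-\nu}&\text{for }\frac\pi2\leq\abs\theta\leq\pi.\end{cases}
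\]
Let $K=1$, so that $\nu=2N-1$.
Because $(\lambda/\rho)^\nu\geq1.26^3>2$, both cases are at most $16\rho^{-\nu}$.
Hence $\eps\leq4\sqrt\rho\,\rho^{-N}\leq8\rho^{-N}$.

Let $K=2$, so that $\nu=2N-3$.
Since $\abs{T_\nu'}\leq\nu^2$ on $[-1,1]$, we have $p(-t)\leq2\nu^2(1-t)$.
For $\abs\theta\leq\frac\pi2$ we also have $\sin^2\theta=4t^2(1+t)(1-t)\geq(2+\sqrt2)(1-t)$.
In this range, therefore,
\[
  \abs{\Delta(\theta)}^2\leq\frac{32}{2+\sqrt2}\,\nu^2e^{-0.23\nu}\rho^{-\nu}\sin^2\theta\leq100\,\rho^{-\nu}\sin^2\theta,
\]
where we used $\ln1.26>0.23$ and $\nu^2e^{-0.23\nu}\leq(2/(0.23e))^2<10.3$.
The final bound also holds in the other range, so $\eps_*\leq10\rho^{3/2}\rho^{-N}\leq70\rho^{-N}$.
\end{proof}

The next result applies to all filters, real or complex, with or without a common factor.

\begin{thm}\label{thm:eps lower}
Every pair of scaling filters supported in $\{0,\dots,2N-1\}$ has $\eps\geq\frac34N^{-1/4}\kappa^N$.
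\end{thm}
\begin{proof}
Let $B(\theta)=\operatorname{Re}\bigl(e^{i\theta/2}\hat h_s(\theta)\overline{\hat g_s(\theta)}\bigr)$ and $Y(\varphi)=\frac12\bigl(B(\varphi+\frac\pi2)+B(\varphi-\frac\pi2)\bigr)$.
For $\abs\theta<\pi$ we have $\abs\Delta^2=\abs{\hat h_s}^2+\abs{\hat g_s}^2-2B$.
Adding this at $\theta=\varphi\pm\frac\pi2$ and using~\eqref{eq:qmf} gives
\[
  0\leq1-Y(\varphi)\leq\eps^2/2\qquad\text{for }\abs\varphi\leq\tfrac\pi2.
\]
The even part of $Y$ obeys the same bounds.
It is a combination of the functions $\cos(k\varphi/2)$ with odd $k\leq4N-1$.
Hence it equals $\sqrt y\,v(y)$, where $y=\cos^2(\varphi/2)$ and $v$ is a polynomial of degree at most $2N-1$.
We conclude that
\begin{equation}\label{eq:inverse sqrt}
  \abs{y^{-1/2}-v(y)}\leq\eps^2/\sqrt2\qquad\text{for }\tfrac12\leq y\leq1.
\end{equation}
Substitute $y=\frac14(3-\cos\vartheta)=\abs{1-\kappa e^{i\vartheta}}^2/(8\kappa)$.
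Then
\[
  y^{-1/2}=\sqrt{8\kappa}\,\Bigl\lvert\sum_{k\geq0}\binom{2k}k4^{-k}\kappa^ke^{ik\vartheta}\Bigr\rvert^2.
\]
The coefficients of the series are positive, and $\binom{2k}k4^{-k}\geq1/(2\sqrt k)$ for $k\geq1$.
So the Fourier coefficient of $y^{-1/2}$ at frequency $2N$ is at least $\sqrt{\kappa/N}\,\kappa^{2N}$, while that of $v(y)$ is zero.
By~\eqref{eq:inverse sqrt}, $\eps^2\geq\sqrt{2\kappa/N}\,\kappa^{2N}$.
The claim follows because $(2\kappa)^{1/4}>\frac34$.
\end{proof}

If all nodes are equal to one, then $a(z)=(1+z)^{2L+1}$.
By~\cite[Proposition~1]{achard}, the filters~\eqref{eq:filters} are then Selesnick's filters of minimal length $2(K+L)$.
Proposition~\ref{prop:pairs} shows that these exist for all $K,L\geq1$, and it also determines their accuracy.

\begin{lem}[Selesnick's pairs]\label{lem:selesnick}
If $t_1=\dots=t_L=1$, then
\[
  \frac{2^{-N}}{2\sqrt N}\leq\eps\leq\sqrt8\,\max_{0\leq u\leq1}\,(1-u^2)^{K-1}\Bigl(\frac{1+u}{1+\sqrt2}\Bigr)^{2L+1}.
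\]
For $K=L\to\infty$ we have $\eps^{1/K}\to\frac{27}{16}(3-2\sqrt2)=0.2895\ldots$
\end{lem}

\subsection{Wavelet approximations}
We need three more estimates, whose constants must not grow with the length of the filters.
Each applies to both members of a pair.
The first says that a function has appreciable weight away from lattice frequency zero at only a few scales, on average.

\begin{lem}[Sum over scales]\label{lem:scales}
For any pair~\eqref{eq:filters} with $K\geq2$ and any $f\in L^2$,
\[
  \sum_l\norm{m([\theta]^{1/2})\,\alpha_lf}^2\leq83\norm f^2.
\]
\end{lem}

The second contains the uniform bound on the scaling functions that is assumed in~\cite{wssw}.

\begin{lem}[IR cut-off]\label{lem:IR}
For any pair~\eqref{eq:filters} with $K\geq2$ we have $\sup_x\abs{\phi(x)}\leq12$.
If $f\in L^2(\RR)$ is supported in an interval of length $\ell$, then $\norm{P_jf}^2\leq144\,\ell\,2^j\norm f^2$.
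\end{lem}

The third shows that two vanishing moments are enough to exploit any amount of smoothness, until the error reaches the level $\rho^{-N}$.

\begin{lem}[UV cut-off]\label{lem:UV}
For the Chebyshev pair with $K=2$ and any $f\in L^2$,
\[
  \norm{(\id-P_j)f}^2\leq2\rho^{-N}\norm f^2+2\norm{m(\mathbf 1_{\abs\omega>2^j/3})f}^2.
\]
\end{lem}

%=============================================================================
\section{Approximation of correlation functions}\label{sec:approx}
%=============================================================================
We first compare the vacuum with a circuit that has no UV cut-off, and then truncate that circuit.
From now on, $\alpha_j=\alpha_j^h\oplus\alpha_j^g$, $\beta_j=\beta_j^h\oplus\beta_j^g$ and $P_j=\alpha_j^\dagger\alpha_j$ act on two-component functions.

\subsection{Symbol approximations in operator norm}\label{subsec:symbol}
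Let $\ket+=\frac1{\sqrt2}(1,1)^{\mathsf T}$.

\begin{dfn}[Approximate symbol]
Let $j\in\ZZ$, $\cL\geq1$ and $j_0=j-\cL$; on the circle we take $j_0=0$.
Let the \emph{top symbol} $R$ be a projection on the two-component sequences at scale $j_0$.
We define
\begin{equation}\label{eq:approx symbol}
  \tilde Q:=\alpha_{j_0}^\dagger R\,\alpha_{j_0}+\sum_{l=j_0}^{j-1}\beta_l^\dagger\bigl(\id\otimes\ket+\bra+\bigr)\beta_l,\qquad
  \tilde G:=G_{(P_j-\tilde Q,\,\tilde Q)}.
\end{equation}
\end{dfn}

\noindent
On the line, the choice $R=0$ gives the approximation studied in~\cite{wssw}.
The ideal top symbol is the projection
\[
  R_\star:=\frac12\begin{pmatrix}\id&m(\mu_w)\\m(\mu_w)^\dagger&\id\end{pmatrix}.
\]
On the circle it acts on a single site, and we can use it directly.
On the line it is nonlocal, since $m(\mu_w)$ has matrix elements $1/(\pi(k-k'+\frac12))$.
However, an interval $I$ of length at most $2^{-j_0}$ overlaps the support of $\phi_{j_0,k}$ only for $k$ in a set $J$ of $2N$ consecutive sites.
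Let $R_J$ be the compression of $R_\star$ to these sites.
The \emph{cap over $I$} is the projection
\begin{equation}\label{eq:cap}
  R_{\mathrm{cap}}:=\begin{pmatrix}R_J&\sqrt{R_J(\id-R_J)}\\\sqrt{R_J(\id-R_J)}&\id-R_J\end{pmatrix}
\end{equation}
on the sites $J\cup(J+2N)$, extended by zero.
Its compression to $J$ agrees with that of $R_\star$.

Let $Q_\infty$ be the symbol~\eqref{eq:approx symbol} with $R=R_\star$ and with the sum extended to all $l\geq j_0$.
It is a projection that commutes with $P_j$ for every $j\geq j_0$.

\begin{prop}\label{prop:symbol}
For any pair~\eqref{eq:filters} with $K\geq2$ and any $j_0$, we have $\norm{Q-Q_\infty}\leq42\,\eps_*$.
\end{prop}
\begin{proof}
Put $\Htr_l:=\alpha_l^{h,\dagger}m(\mu_w)\alpha_l^g$.
The diagonal blocks of $Q_\infty$ equal $\frac12\id$, and its upper right block is $\frac12\tilde\Htr$, where
\[
  \tilde\Htr=\Htr_{j_0}+\sum_{l\geq j_0}\beta_l^{h,\dagger}\beta_l^g.
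\]
So it suffices to show that $\norm{\Htr-\tilde\Htr}\leq83\eps_*$.

We first note that $\Htr_l\to\Htr$ weakly as $l\to\infty$.
Indeed, suppose that $f$ and $f'$ have compactly supported Fourier transforms.
For large $l$, \eqref{eq:bandlimited} shows that $\braket{f',\Htr_lf}$ is the matrix element of the Fourier multiplier $(\hat\phi^h\mu_w\overline{\hat\phi^g})(2^{-l}\omega)$.
This multiplier is bounded by one and converges pointwise to $-i\sgn\omega$.
Such functions are dense and $\norm{\Htr_l}\leq1$, which gives weak convergence.

By~\eqref{eq:W},
\[
  \Htr_{l+1}-\Htr_l-\beta_l^{h,\dagger}\beta_l^g=\alpha_{l+1}^{h,\dagger}E\,\alpha_{l+1}^g,\qquad
  E:=m(\mu_w)-W_h^\dagger\bigl(\id\oplus m(\mu_w)\bigr)W_g.
\]
Summing over $l\geq j_0$, we obtain for all $f,f'\in L^2$ that
\begin{equation}\label{eq:telescope}
  \braket{f',(\Htr-\tilde\Htr)f}=\sum_{l>j_0}\braket{\alpha_l^hf',E\alpha_l^gf}.
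\end{equation}

The operator $E$ acts on the pair $(\hat c(\theta),\hat c(\theta+\pi))$ by a $2\times2$ matrix $E(\theta)$.
In the same representation, and with the outputs taken at frequency $2\theta$, the transform $W_g$ is given by the unitary matrix
\[
  W_g(\theta)=\frac1{\sqrt2}\begin{pmatrix}\overline{\hat g_w(\theta)}&\overline{\hat g_w(\theta+\pi)}\\[2pt]\overline{\hat g_s(\theta)}&\overline{\hat g_s(\theta+\pi)}\end{pmatrix},
\]
and likewise for $W_h$.
Using~\eqref{eq:mu}, we compute
\begin{align*}
  W_h(\theta)E(\theta)
  &=W_h(\theta)\begin{pmatrix}\mu_w(\theta)&0\\0&\mu_w(\theta+\pi)\end{pmatrix}-\begin{pmatrix}1&0\\0&\mu_w(2\theta)\end{pmatrix}W_g(\theta)\\
  &=\frac1{\sqrt2}\begin{pmatrix}e^{i\theta}&0\\0&\mu_w(2\theta)\end{pmatrix}
  \begin{pmatrix}\Delta(\theta+\pi)&-\Delta(\theta)\\[2pt]\overline{\Delta(\theta)}&\overline{\Delta(\theta+\pi)}\end{pmatrix}.
\end{align*}
The rows of the last matrix are orthogonal and have equal length.
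Hence
\[
  \norm{E(\theta)}^2=\tfrac12\bigl(\abs{\Delta(\theta)}^2+\abs{\Delta(\theta+\pi)}^2\bigr)\leq\eps_*^2\sin^2\theta.
\]
Both $[\theta]$ and $[\theta+\pi]$ are at least $\abs{\sin\theta}$, so Cauchy--Schwarz in $\theta$ gives
\[
  \abs{\braket{c',Ec}}\leq\eps_*\,\norm{m([\theta]^{1/2})c'}\,\norm{m([\theta]^{1/2})c}.
\]
We insert this into~\eqref{eq:telescope} and apply Cauchy--Schwarz to the sum over $l$.
By Lemma~\ref{lem:scales}, the result is at most $83\eps_*\norm{f'}\norm f$.
\end{proof}

\subsection{Approximation bounds for correlation functions}
Recall the set $\cX$ of smearing functions and operators from Section~\ref{subsec:quasifree}.
We say that $X\in\cX$ is supported in an interval if every function in its range is.
Smoothness is measured by the weight above a momentum $\Lambda$,
\[
  \tau(\Lambda):=\max_{X\in\cX}\norm{m(\mathbf 1_{\abs\omega>\Lambda})X}_2^2,
\]
which always tends to zero as $\Lambda\to\infty$.
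For an integer $s\geq1$, put $d_s:=\max_{X\in\cX}\norm{\partial_x^sX}_2^{1/s}$.
Then
\begin{equation}\label{eq:tail}
  \tau(\Lambda)\leq(d_s/\Lambda)^{2s}.
\end{equation}

\begin{thm}\label{thm:main}
Let $N\geq3$ and $\cL\geq1$, and use the Chebyshev pair of length $2N$ with $K=2$.
Let $G$ be a correlation function of $n$ fields and $m$ normal-ordered quadratic operators as in Section~\ref{sec:prelim}, and let $c_{n,m}=(n+m)^2\sqrt{8^mm!}$.
\begin{enumerate}
\item On the line, suppose that each $X\in\cX$ is supported in some interval of length $\ell$, and take $R=0$.
For every $j\in\ZZ$,
\[
  \abs{G-\tilde G}\leq c_{n,m}\Bigl(3000\rho^{-N}+2\tau(2^j/3)+144\,\ell\,2^{j-\cL}\Bigr).
\]
If $d_s<\infty$, then there is a scale $j$ for which
\[
  \abs{G-\tilde G}\leq c_{n,m}\Bigl(3000\rho^{-N}+290\bigl(3\ell d_s2^{-\cL}\bigr)^{\frac{2s}{2s+1}}\Bigr).
\]
\item On the line, suppose that all $X\in\cX$ are supported in the same interval $I$ of length $\ell$.
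Take $j_0=\lfloor\log_2(1/\ell)\rfloor$ and let $R$ be the cap over $I$.
Then
\[
  \abs{G-\tilde G}\leq c_{n,m}\Bigl(3000\rho^{-N}+2\tau\bigl(\tfrac{2^\cL}{6\ell}\bigr)\Bigr)
  \leq c_{n,m}\Bigl(3000\rho^{-N}+2\bigl(6\ell d_s2^{-\cL}\bigr)^{2s}\Bigr).
\]
\item On the circle, take $R=R_\star$.
Then
\[
  \abs{G-\tilde G}\leq c_{n,m}\Bigl(3000\rho^{-N}+2\tau\bigl(\tfrac{2^\cL}3\bigr)\Bigr)
  \leq c_{n,m}\Bigl(3000\rho^{-N}+2\bigl(3d_s2^{-\cL}\bigr)^{2s}\Bigr).
\]
\end{enumerate}
\end{thm}

We make a few comments before the proof.
For $s=1$, parts (i) and (iii) cover all operators allowed in~\cite[Theorem~4.5]{wssw}, and the scale-invariant quantity $\ell d_1$ in (i) is at most the constant called $D$ there.
The prefactor there is $(n+m)8^mm!$, so ours grows more slowly in $m$ but has one more power of $n+m$.
We have not optimized the numerical constants.
If $\tau(\Lambda)=\bigo(e^{-\Lambda^\gamma})$ for some $\gamma>0$, as for the usual bump functions, then (ii) and (iii) reach accuracy $\delta$ with only $\bigo(\log\log\frac1\delta)$ layers of depth $\bigo(\log\frac1\delta)$.

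\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $B:=\alpha_{j_0}^\dagger(R_\star-R)\alpha_{j_0}$, so that $\tilde Q=P_jQ_\infty-B$.
The two differences of covariances that enter Lemma~\ref{lem:stability} are
\begin{align*}
  Q-\tilde Q&=(Q-Q_\infty)+(\id-P_j)Q_\infty(\id-P_j)+B,\\
  (\id-Q)-(P_j-\tilde Q)&=(Q_\infty-Q)+(\id-P_j)(\id-Q_\infty)(\id-P_j)-B.
\end{align*}
Here we used that $Q_\infty$ commutes with $P_j$ to place a factor $\id-P_j$ on both sides.
Let $X,Y\in\cX$.
By H\"older's inequality, after multiplying either line by $Y^\dagger$ on the left and $X$ on the right, its trace norm is at most
\[
  \norm{Q-Q_\infty}+\norm{(\id-P_j)Y}_2\,\norm{(\id-P_j)X}_2+\norm{Y^\dagger BX}_1.
\]
The first term is at most $2940\rho^{-N}$ by Proposition~\ref{prop:symbol} and Theorem~\ref{thm:chebyshev}.
For the second, apply Lemma~\ref{lem:UV} to both components of $Xe_k$ and sum over an orthonormal basis $\{e_k\}$.
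This gives $\norm{(\id-P_j)X}_2^2\leq2\rho^{-N}+2\tau(2^j/3)$, and the same holds for $Y$.
Lemma~\ref{lem:stability} now yields
\begin{equation}\label{eq:master}
  \abs{G-\tilde G}\leq c_{n,m}\Bigl(3000\rho^{-N}+2\tau(2^j/3)+\max_{X,Y\in\cX}\norm{Y^\dagger BX}_1\Bigr).
\end{equation}

(i) Here $B=P_{j_0}BP_{j_0}$ and $\norm B\leq1$.
Lemma~\ref{lem:IR}, summed over a basis as before, gives
\[
  \norm{Y^\dagger BX}_1\leq\norm{P_{j_0}Y}_2\norm{P_{j_0}X}_2\leq144\,\ell\,2^{j-\cL}.
\]
This proves the first bound.
For the second we may assume $d_s>0$.
Put $\eta=3\ell d_s2^{-\cL}$, and choose $j$ so that $y=2^j/(3d_s)$ lies between $\eta^{-1/(2s+1)}$ and twice this number.
By~\eqref{eq:tail}, the two cut-off terms add up to at most $2y^{-2s}+144\eta y\leq290\,\eta^{2s/(2s+1)}$.

(ii) The ranges of $\alpha_{j_0}X$ and $\alpha_{j_0}Y$ are supported on $J$, where the compressions of $R$ and $R_\star$ agree.
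So $Y^\dagger BX=0$.
Since $2^j>2^\cL/(2\ell)$, the claim follows from~\eqref{eq:master} and~\eqref{eq:tail}.

(iii) Here $B=0$ and $j=\cL$.
\end{proof}

%=============================================================================
\section{Quantum circuits for correlation functions}\label{sec:circuits}
%=============================================================================
We now recall how $\tilde G$ is computed by a circuit, and then show that the resources we use are essentially necessary.

\subsection{Circuits from Chebyshev pairs}
For a real scaling filter of length $2N$, the transform $W$ is a product of $N$ rounds of nearest-neighbor rotations, once its outputs are suitably interleaved~\cite{ew18}.
Following~\cite[Section~5]{wssw}, one layer of the preparation circuit acts as follows.
It inserts a new site, with one of its two modes occupied, between any two existing sites.
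A Hadamard gate on each new site puts the particle into the mode $\ket+$.
Then the second quantization of $W_h^\dagger\oplus W_g^\dagger$ is applied.
The layer has depth $N+1$, and on the circle it is periodized.

If the input at scale $j_0$ has symbol $R$, then by~\eqref{eq:W} the output of $\cL$ layers has symbol $\alpha_j\tilde Q\alpha_j^\dagger$.
By~\eqref{eq:lattice covariance}, its correlation function for the discretization $\alpha_j$ is exactly $\tilde G$.

It remains to prepare the input.
In Theorem~\ref{thm:main}~(i) it is the empty state, and in (iii) it is a state of one site.
In (ii), the projection~\eqref{eq:cap} describes a Slater determinant on $8N$ adjacent modes.
Any unitary on $k$ modes is a circuit of nearest-neighbor two-mode gates of depth at most $k$~\cite{clements}, so the cap can be prepared from a product state in depth at most $8N$.

\subsection{Lower bounds}
We consider a general class of circuits on the line.
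At level $l$ there is a site with two fermionic modes at each point of $2^{-l}\ZZ$.
A \emph{step of range $r$}, for an integer $r\geq1$, is a parity-preserving automorphism that in the Heisenberg picture enlarges supports by at most $r$ sites on each side.
Any nearest-neighbor circuit of depth $r$ is an example.
A step is \emph{Gaussian} if it preserves the linear span of the creation and annihilation operators.

\begin{dfn}
A \emph{MERA circuit with $\cL$ layers and range $r$} starts at some level $j_0$, where a step of range $r$ is applied to a product of parity-invariant single-site states.
For $l=j_0+1,\dots,j$, where $j=j_0+\cL$, it adds the new sites of level $l$ in such a product state and applies another step of range $r$.
Smearing functions are discretized by a linear map $\alpha$ such that $\alpha f$ vanishes on all sites farther than $r2^{-j}$ from the support of $f$.
\end{dfn}

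\noindent
The steps need not be equal or translation invariant, and $j$ is arbitrary.
Our circuits on the line, with or without the cap, are Gaussian and have range $4N$.

Such a circuit approximates the two-point function $\braket{f',Qf}$ by the expectation of $a^\dagger(\alpha f)a(\alpha f')$.
Fix an integer $s\geq1$, and consider smooth functions with $\norm f\leq1$ and $\norm{\partial_x^sf}\leq1$.
Let $\delta$ be the supremum of the error over all such pairs $f,f'$ in which each function is supported in an interval of length one.
Let $\delta_0\leq\delta$ be the supremum over pairs supported in $[0,1]$.
These are the settings of Theorem~\ref{thm:main}~(i) and~(ii), respectively.

\begin{thm}\label{thm:lower}
There are a constant $c_s>0$, depending only on $s$, and an absolute constant $C$ such that every MERA circuit with $\cL$ layers and range $r$ satisfies:
\begin{enumerate}
\item $\delta\geq c_s\,r^{-2s}\,2^{-\frac{2s}{2s+1}\cL}$;
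\item $\delta_0\geq c_s\,r^{-2s}\,2^{-2s\cL}$;
\item $\delta_0\geq c_s\,e^{-Cr}$, for every $\cL$, if the steps are Gaussian.
\end{enumerate}
\end{thm}

Together with Theorem~\ref{thm:main}, this determines the number of layers needed for accuracy $\delta$ by circuits whose range is polylogarithmic in $1/\delta$.
It is $(\frac{2s+1}{2s}+o(1))\log_2\frac1\delta$ on the line and $(\frac1{2s}+o(1))\log_2\frac1\delta$ on an interval.

\begin{proof}
We write $c$ for positive constants that depend only on $s$.
Fix a smooth function $\chi\geq0$ supported in $(0,1)$ with integral one.
We start with two observations.

First, for $f$ supported in $[0,1]$, the vector $\alpha f$ lies in a fixed space of dimension at most $2(2^j+2r+1)$.
Choose an integer $k\leq7(2^j+r)$ that exceeds this dimension.
Then $\alpha f=0$ for some nonzero combination $f$ of the functions $\chi(kx-a)$, $0\leq a<k$, placed in the first component.
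These functions have disjoint supports, so we can normalize $f$ to be admissible with $\norm f\geq ck^{-s}$.
The circuit returns zero for the pair $(f,f)$, whereas $\braket{f,Qf}=\frac12\norm f^2$.
Thus
\begin{equation}\label{eq:lower UV}
  \delta_0\geq c\,(2^j+r)^{-2s}.
\end{equation}

Second, evolve $a(\alpha f)$ backwards through the steps at levels $j,\dots,l+1$.
The result is supported within distance
\begin{equation}\label{eq:cone}
  r2^{-j}+r\bigl(2^{-j}+\dots+2^{-l-1}\bigr)=r2^{-l}
\end{equation}
of the support of $f$.
After all steps, the distance is at most $2r2^{-j_0}$.
Odd operators on disjoint sets of sites are uncorrelated, and have zero mean, in a product of parity-invariant states.
So the circuit returns zero whenever the two supports are more than $4r2^{-j_0}$ apart.
On the other hand, if $f=(0,u)$ and $f'=(v,0)$ are real and have disjoint supports, then
\begin{equation}\label{eq:kernel}
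  \braket{f',Qf}=\frac1{2\pi}\iint\frac{u(x)v(y)}{y-x}\,dx\,dy.
\end{equation}
Taking $u$ and $v$ to be normalized translates of $\chi$ gives
\begin{equation}\label{eq:lower IR}
  \delta\geq c\,(1+r2^{-j_0})^{-1}.
\end{equation}

(i) Use~\eqref{eq:lower UV} if $j\leq\cL/(2s+1)$, and~\eqref{eq:lower IR} otherwise.

(ii) Let $I=[0,\frac13]$ and $I'=[\frac23,1]$.
If $2^{j_0}>12r$, the circuit returns zero for functions supported in $I$ and $I'$, so $\delta_0\geq c$ by~\eqref{eq:kernel}.
Otherwise $2^j\leq12r2^\cL$, and we use~\eqref{eq:lower UV}.

(iii) As in (ii), we may assume that $2^{j_0}\leq12r$.
Let $l\geq j_0$ be the largest level $l\leq j$ with $2^l\leq12r$.
Take $f$ supported in $I$ and $f'$ in $I'$, and evolve both fields backwards to level $l$.
Each becomes a linear combination of creation and annihilation operators on sites of level $l$ and, if $l<j$, on sites added later.
If $l<j$, then $r2^{-l}<\frac16$, so by~\eqref{eq:cone} the two fields have disjoint supports.
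The later sites are in a parity-invariant product state and therefore do not contribute to the two-point function.
At level $l$, the first field involves at most $2^l/3+2r+1\leq7r$ sites, with four operators on each.
Hence the two-point function of the circuit between $I$ and $I'$ has rank at most $28r$.

We show that the exact two-point function is not too close to any form of this rank.
Put $k=56r$ and $\eta=1/(6k)$.
For $0\leq a<k$, let $u_a(x)=\eta^{-1}\chi(x/\eta-2a)$ and $v_a(y)=u_a(y-\frac23)$.
These are probability densities supported in $I$ and $I'$.
Define the $k\times k$ matrix $H_{ab}=\iint u_a(x)v_b(y)(y-x)^{-1}dx\,dy$.
By multilinearity, $\det H$ is the average of $\det[(y_b-x_a)^{-1}]$ over independent points $x_a$ and $y_b$ with these densities.
By Cauchy's formula, all these determinants have the same sign, and their modulus is
\[
  \frac{\prod_{a<b}(x_b-x_a)(y_b-y_a)}{\prod_{a,b}(y_b-x_a)}\geq\prod_{a<b}\bigl((b-a)\eta\bigr)^2=\prod_{b=0}^{k-1}\bigl(b!\,\eta^b\bigr)^2\geq(6e)^{-2k^2}.
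\]
In the last step we used $k^b/b!\leq e^k$.
Let $\sigma_1\geq\dots\geq\sigma_k$ be the singular values of $H$.
Since $\sigma_1\leq3k$ and $\abs{\det H}\leq(\sigma_1\sigma_{k/2+1})^{k/2}$, we obtain $\sigma_{k/2+1}\geq(6e)^{-4k}/(3k)$.
Any matrix of rank at most $k/2=28r$ therefore differs from $H$ in some entry by at least $(6e)^{-4k}/(3k^2)$.
The functions $u_a$ and $v_b$ become admissible after multiplication by $ck^{-s-1/2}$.
By~\eqref{eq:kernel}, $\delta_0\geq ck^{-2s-3}(6e)^{-4k}$, which proves the claim.
\end{proof}

\appendix
%=============================================================================
\section{Proofs of wavelet lemmas}\label{sec:appendix}
%=============================================================================
We begin with the two lemmas about filters.

\begin{proof}[Proof of Lemma~\ref{lem:halfband}]
By Hermite interpolation, there is a unique $U$ of degree at most $2N-1$ such that $U$ vanishes at the $-a_i$ and $1-U$ vanishes at the $a_i$, counted with multiplicity.
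The polynomial $1-U(-x)$ solves the same problem, so it equals $U$.
Conversely, any polynomial as in the statement solves this problem.

By Rolle's theorem, $U'$ has zeros $-b_1,\dots,-b_{N-1}$, counted with multiplicity, with $a_i\leq b_i\leq a_{i+1}$.
Since $U'$ is even, nonzero and of degree at most $2N-2$, it is a multiple of
\[
  w(x):=\prod_{i=1}^{N-1}\Bigl(1-\frac{x^2}{b_i^2}\Bigr).
\]
This function is positive on $(-1,1)$.
As $U(-1)=0$ and $U(1)=1$, we see that $U$ is strictly increasing on $[-1,1]$ and that
\begin{equation}\label{eq:U integral}
  U(-x)=\frac{\int_x^1w(y)\,dy}{2\int_0^1w(y)\,dy}.
\end{equation}
For $x,y\geq0$ with $x+y\leq1$, comparing factors shows that $w(x+y)\leq w(x)w(y)$.
Hence $U(-x)\leq\frac12w(x)$, and $b_i\leq a_{i+1}$ gives the upper bound in~\eqref{eq:halfband}.
For $0\leq x\leq y<1$, comparing factors shows that $w(y)\geq w(x)\bigl(\frac{1-y}{1-x}\bigr)^{N-1}$.
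Since $w\leq1$ on $[0,1]$, we get $U(-x)\geq\frac{1-x}{2N}w(x)$, and $b_i\geq a_i$ gives the lower bound.

If $a_2=1$, then $b_1=1$, so on $[0,1]$ the function $w(y)$ is $1-y^2$ times a nonincreasing function.
Removing the latter factor can only increase the ratio of $\int_x^1w$ to $\int_0^xw$, and hence can only increase~\eqref{eq:U integral}.
Thus $U(-x)\leq\frac34\int_x^1(1-y^2)\,dy=\frac14(1-x)^2(2+x)\leq\frac34(1-x)^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:selesnick}]
Here $p(t)=(1+t)^\nu$, so $p(1/\sqrt2)^2=(2\kappa)^{-\nu}$ and $S(0)=(1+\kappa^\nu)\,p(1/\sqrt2)$.
For $\frac\pi2\leq\theta\leq\pi$, put $t'=\sin\frac\theta2$ and $u=t'-t\in[0,1]$.
Then $\sin\theta=1-u^2$ and $(1-t)(1+t')=\frac12(1+u)^2$.
Moreover, $S(-x)=p(t')+p(-t')$ lies between $p(t')$ and $2p(t')$.
Since $4/(1+\kappa^3)^2>3.9$, \eqref{eq:high} becomes
\[
  \frac{3.9\,(1-\abs x)}N\,(1-u^2)^{2K}\bigl(\kappa(1+u)^2\bigr)^\nu\leq\abs{\Delta(\theta)}^2\leq8\,(1-u^2)^{2K-2}\bigl(\kappa(1+u)^2\bigr)^\nu.
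\]
For $\abs\theta\leq\frac\pi2$, \eqref{eq:low} gives $\abs\Delta^2\leq8\kappa^\nu$, which is the right-hand side at $u=0$.
Since $\abs\Delta$ is even and $\kappa=(1+\sqrt2)^{-2}$, this proves the upper bound.

At $\theta=5\pi/6$ we have $u=1/\sqrt2$, and both $1-u^2$ and $\kappa(1+u)^2$ equal $\frac12$.
The left-hand side is then $1.95\,(1-\frac{\sqrt3}2)\,4^{-N}/N\geq4^{-N}/(4N)$, which proves the lower bound.
Finally, let $K=L$.
The function $\kappa(1-u^2)(1+u)^2$ attains its maximum $\frac{27}{16}\kappa$ at $u=\frac12$.
So the two bounds show that $\eps/(\frac{27}{16}\kappa)^K$ lies between a constant multiple of $K^{-1/2}$ and a constant.
\end{proof}

The next two proofs use a transfer operator estimate, as in the regularity theory of wavelets~\cite{eirola}, with a weight that works for all of our filters at once.
For $\gamma\in\{1,2\}$, write $\cE_\gamma(c):=\norm{m([\theta]^{\gamma/2})c}$, and let $q:=0.42$.

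\begin{lem}\label{lem:contraction}
If $K\geq2$, then $\cE_\gamma(m(\hat g_s){\uparrow}c)\leq q^{\gamma/4}\cE_\gamma(c)$ for every sequence $c$, and likewise for $h_s$.
\end{lem}
\begin{proof}
The sequence $m(\hat g_s){\uparrow}c$ has Fourier transform $\hat g_s(\theta)\hat c(2\theta)$.
After pairing the frequencies $\theta$ and $\theta+\pi$, it suffices to show that
\begin{equation}\label{eq:transfer}
  U(\cos\theta)\,[\theta]^\gamma+U(-\cos\theta)\,[\theta+\pi]^\gamma\leq q^{\gamma/2}\,[2\theta]^\gamma.
\end{equation}
Both sides are even and $\pi$-periodic, so we may assume $0\leq\theta\leq\frac\pi2$.
By Lemma~\ref{lem:halfband}, $U(-\cos\theta)\leq\frac3{16}\theta^4$.
Also, $\theta^2(\pi-2\theta)\leq\pi^3/27$.
For $\gamma=2$, the left-hand side of~\eqref{eq:transfer} is therefore
\[
  \theta^2+\pi(\pi-2\theta)\,U(-\cos\theta)\leq\Bigl(1+\frac{\pi^4}{144}\Bigr)\theta^2\leq q\,(2\theta)^2.
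\]
The case $\gamma=1$ follows by concavity of the square root.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scales}]
By~\eqref{eq:W}, $\alpha_{l+1}f=m(\hat g_s){\uparrow}\alpha_lf+m(\hat g_w){\uparrow}\beta_lf$, and the second summand has norm $\norm{\beta_lf}$.
By Lemma~\ref{lem:contraction}, the numbers $u_l=\cE_1(\alpha_lf)$ satisfy
\[
  u_{l+1}\leq q^{1/4}u_l+\sqrt\pi\,\norm{\beta_lf}.
\]
On the line the $u_l$ are bounded, and on the circle $u_0=0$.
In both cases iteration gives $u_{l+1}\leq\sqrt\pi\sum_{k\leq l}q^{(l-k)/4}\norm{\beta_kf}$.
By Young's inequality for convolutions,
\[
  \sum_lu_l^2\leq\frac\pi{(1-q^{1/4})^2}\sum_l\norm{\beta_lf}^2\leq83\norm f^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:IR}]
Let $v\in V_0$ be a unit vector.
Then $\beta_kv=0$ for $k\geq0$, so Lemma~\ref{lem:contraction} gives $\cE_2(\alpha_kv)^2\leq\pi^2q^k$.
Since $v\in V_k$, we have $\hat v(\omega)=2^{-k/2}\,\widehat{\alpha_kv}(2^{-k}\omega)\,\hat\phi(2^{-k}\omega)$.
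Using $\abs{\hat\phi}\leq1$, we find
\[
  \frac1{2\pi}\int_{\abs\omega\leq2^k\pi}\omega^2\abs{\hat v(\omega)}^2\,d\omega\leq4^k\cE_2(\alpha_kv)^2\leq\pi^2(4q)^k.
\]
For $k\geq1$, the integral of $\omega^{-2}/(2\pi)$ over $2^{k-1}\pi<\abs\omega\leq2^k\pi$ equals $2^{-k}\pi^{-2}$.
By Cauchy--Schwarz, this region contributes at most $(2q)^{k/2}$ to $\frac1{2\pi}\int\abs{\hat v}$, and the region $\abs\omega\leq\pi$ contributes at most one.
Therefore
\[
  \sup_x\abs{v(x)}\leq\frac1{1-\sqrt{2q}}<12.
\]
This applies in particular to $v=\phi$.
By rescaling, every unit vector $v\in V_j$ is bounded by $12\cdot2^{j/2}$, so that $\abs{\braket{v,f}}\leq12\sqrt{2^j\ell}\,\norm f$.
The supremum of the left-hand side over $v$ is $\norm{P_jf}$.
\end{proof}

The last proof starts from the standard formula for the projection error of a band-limited function~\cite{deboor}.

\begin{proof}[Proof of Lemma~\ref{lem:UV}]
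Suppose first that $\hat f$ is supported in $\abs\omega\leq2^j/3$.
By~\eqref{eq:bandlimited},
\[
  \norm{(\id-P_j)f}^2=\norm f^2-\norm{\alpha_jf}^2\leq\norm f^2\sup_{\abs\omega\leq1/3}\bigl(1-\abs{\hat\phi(\omega)}^2\bigr).
\]
Let $\abs\theta\leq\frac16$ and $t'=\abs{\sin\frac\theta2}\leq\frac1{12}$.
Since $(7+\sqrt{13})/6<\sqrt\rho$ and $3<\rho^{\nu/2}$,
\[
  S(-\cos\theta)=p(t')+p(-t')\leq3+T_\nu(\tfrac76)\leq2\rho^{\nu/2}.
\]
Combining this with~\eqref{eq:halfband}, \eqref{eq:product} and~\eqref{eq:ratio}, and using $\nu=2N-3$, we get
\[
  U(-\cos\theta)\leq\frac{\sin^2\theta}2\,\frac{S(1)\,S(-\cos\theta)}{S(0)^2}\leq2\theta^2\rho^{-\nu/2}\leq14\,\theta^2\rho^{-N}.
\]
Hence, for $\abs\omega\leq\frac13$,
\[
  1-\abs{\hat\phi(\omega)}^2=1-\prod_{k\geq1}U\bigl(\cos(2^{-k}\omega)\bigr)\leq\sum_{k\geq1}U\bigl(-\cos(2^{-k}\omega)\bigr)\leq\tfrac{14}3\,\omega^2\rho^{-N}\leq\rho^{-N}.
\]
For general $f$, split $\hat f$ at $\abs\omega=2^j/3$ and use $\norm{u+v}^2\leq2\norm u^2+2\norm v^2$.
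\end{proof}

\end{document}
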